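\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\bk{\boldsymbol k}\newcommand\bx{\boldsymbol x}
\newcommand\bu{\boldsymbol u}\newcommand\bU{\boldsymbol U}
\newcommand\bM{\boldsymbol M}\newcommand\bs{\boldsymbol s}
\newcommand\bV{\boldsymbol V}\newcommand\bka{\boldsymbol\kappa}
\providecommand\bnabla{\boldsymbol\nabla}
\newcommand\er{{\rm e}}\newcommand\ir{{\rm i}}
\begin{document}

\title{Stability of weakly damped Faraday patterns coupled to the three dimensional mean flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secondary instabilities of weakly damped Faraday waves are obtained analytically from the three dimensional hydrodynamic equations for the waves and the mean flow, without phenomenological coefficients or vertical truncation. The mean flow amplifies waves that cross the pattern at a small angle. At the critical wavenumber this is the first instability of every regular pattern that is stable at onset, and we give its threshold in closed form. At any wavenumber it restricts stable patterns to supercriticalities of order $\gamma^2/d^2$, where $\gamma$ is the dimensionless damping and $d\gg1$ the dimensionless depth. For stripes and squares we find the entire region of stability against perturbations of arbitrary wave vector. In contrast with an earlier phenomenological model, the mean flow displaces the zig-zag boundary at leading order, and it displaces the Eckhaus boundary in the opposite direction.
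\end{abstract}

\maketitle

\section{Introduction}

This paper determines the stability of patterns of parametric surface waves (Faraday waves) when the mean flow is computed from the equations of fluid motion in three dimensions. We consider weak damping and a laterally unbounded layer. Our main finding is that in a deep layer the mean flow sets the range of forcing over which a regular pattern is stable, and that this range can be written down explicitly.

Modulational instabilities of Faraday waves were first studied without mean flow \cite{ezerskii,milner,zhang95}. The cubic amplitude equation that selects the symmetry of the pattern was derived from the Navier-Stokes equations by Chen and Vi\~nals \cite{chen99}, for unmodulated waves. A modulated wave, however, exerts a mean stress on the bulk through the surface boundary layer \cite{lh53,nicolas03}. The effect of the resulting flow on stability has been analyzed systematically with one horizontal dimension \cite{vega01,lapuerta02,mancebo06}, where there are no oblique perturbations and no vertical vorticity.

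The closest earlier work is that of Vega, R\"udiger and Vi\~nals \cite{vrv}. They derived the coupled equations in three dimensions, but studied stability in a phenomenological model in which the flow has a single vertical mode. For stripes, and for perturbations parallel or perpendicular to the wave vector, they found that the mean flow enlarges the Eckhaus unstable region, weakly favors transverse amplitude modulations (TAM), leaves the zig-zag line unchanged, and produces a longitudinal oscillatory instability. Compact equations that couple gravity waves to currents have appeared recently \cite{onuki26,gallet26}, without parametric forcing. To our knowledge, the stability of Faraday patterns has not been obtained from the three dimensional equations with mean flow.

We eliminate the mean flow exactly from the linearized equations of Ref.~\cite{vrv} (Sec.~\ref{sec:form}). At finite supercriticality this gives a closed dispersion relation for standing patterns of any symmetry (Sec.~\ref{sec:finite}). It shows that all of them are unstable to steady oblique perturbations, and it corrects the Eckhaus and zig-zag results of the model. Stable patterns exist only near onset (Sec.~\ref{sec:onset}). There we obtain the threshold (\ref{thr}) for every regular pattern at the critical wavenumber, the bound (\ref{bound}) at all wavenumbers, and the necessary and sufficient conditions (\ref{balloon}) for stripes and for squares, the pattern observed for capillary waves at low viscosity.

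Our method near onset is borrowed from convection. There, Newell-Whitehead-Segel equations have been coupled to a mean flow for rolls \cite{siggia81} and hexagons \cite{young02}, perturbations have been classified by their angle to the pattern \cite{podvigina10}, and a strong coupling is known to eliminate stable rolls \cite{busse84,weliwita11}. As in these works, the amplitude equations are obtained by formal asymptotics. The stability conditions are then derived from them analytically.

\section{Formulation}
\label{sec:form}

We use the units of Ref.~\cite{vrv}, in which the driving frequency is 2 and an inviscid deep water wave of frequency 1 has wavenumber 1. The kinematic viscosity is $\gamma/2$, surface tension is $\Gamma$, gravity is $1-\Gamma$, and the group velocity is $v=\frac12+\Gamma$. The amplitude of vibration is $f$, its threshold value is $f_c\simeq\gamma$, and $\mu=(f-f_c)/f_c$ is the supercriticality. We assume a clean surface, a fixed $\Gamma<1$, and
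\begin{equation}
\gamma\ll1,\qquad \er^{-d}\ll\gamma,\qquad d\ll\gamma^{-1/2}.
\label{lim}
\end{equation}
As in Ref.~\cite{vrv}, the waves of the pattern are not in triad resonance. In particular $\Gamma\neq1/3$.

\subsection{Surface waves}

We write the surface deflection as
\begin{equation}
h=2^{-1/2}\sum_{j=\pm1}^{\pm n}b_j\,\er^{\ir(\bk_j\cdot\bx-t)}+{\rm c.c.},
\qquad \bk_{-j}=-\bk_j,\quad|\bk_j|=1,
\label{h}
\end{equation}
and call each pair $\pm j$ a family. For $|b_j|^2\sim f\sim\gamma$ the envelopes satisfy
\begin{align}
\partial_tb_j={}&-(\gamma+\ir L_j)b_j-\ir\Big(f+\sum_{l\neq\pm j}S_{jl}b_lb_{-l}\Big)\bar b_{-j}\nonumber\\
&-\ir\Big(T|b_j|^2+S|b_{-j}|^2+\sum_{l\neq\pm j}T_{jl}|b_l|^2\Big)b_j
-\ir\sum_l\bs_{jl}\cdot\bU_{jl}\,b_l,\label{amp}\\
L_j={}&\delta_j-\ir v\,\bk_j\cdot\bnabla-\tfrac12v(\bk_j^\perp\cdot\bnabla)^2 .
\end{align}
Here $\bnabla$ is the horizontal gradient, $\perp$ denotes rotation by $90^\circ$, and the detuning $\delta_j$ corresponds to a shift $\delta_j/v$ of the wavenumber from its critical value. Apart from the last term, Eq.~(\ref{amp}) is standard \cite{milner}. Its cubic coefficients are real and of order one, and we need only
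\begin{equation}
T=\frac12-\frac{3\Gamma}{8}+\frac{1}{2(1-3\Gamma)},\qquad
S=-1-\frac{3\Gamma}{4}-\frac{1}{1+3\Gamma}.
\label{TS}
\end{equation}
These express the classical frequency shifts $TH^2/2$ of a progressive wave \cite{wilton} and $(T+S)H^2/8$ of a standing wave \cite{concus} of amplitude $H$.

The last term of Eq.~(\ref{amp}) is derived in Appendix~\ref{app:coupling}. If $\bu$ is the horizontal Eulerian mean velocity, then
\begin{equation}
\bU=\int_{-d}^02\er^{2z}\bu\,dz,\qquad
\bs_{jl}=\tfrac14(1+\bk_j\cdot\bk_l)(\bk_j+\bk_l),
\label{U}
\end{equation}
and $\bU_{jl}$ is the slowly varying coefficient of $\er^{\ir(\bk_j-\bk_l)\cdot\bx}$ in $\bU$.

A standing pattern is a steady, uniform solution with $b_{-j}=\er^{2\ir\varphi_0}\bar b_j$ for a common phase $\varphi_0$. Each family is then a standing wave of amplitude $H_j$, and we define $N_j=2|b_j|^2=H_j^2/4$.

\subsection{Mean flow}

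The mean flow is forced through the depth integrated Stokes drift
\begin{equation}
\bM=\sum_{j,l}\bs_{jl}\,b_j\bar b_l\,\er^{\ir(\bk_j-\bk_l)\cdot\bx}.
\label{M}
\end{equation}
Both $\bM$ and $\bu$ vanish for a standing pattern, so the convective terms of the mean flow equations do not affect linear stability. What remains of those equations \cite{vrv} is the unsteady Stokes system with viscosity $\gamma/2$, no slip at $z=-d$, and (Appendix~\ref{app:coupling})
\begin{equation}
\partial_z\bu=4\bM\quad\text{at }z=0.
\label{stress}
\end{equation}
The short wave part of the flow has no vertical velocity at $z=0$. The long wave part has the hydrostatic pressure $(1-\Gamma)h^m$, where the mean deflection $h^m$ obeys
\begin{equation}
\partial_th^m+\bnabla\cdot\Big(\int_{-d}^0\bu\,dz+\bM\Big)=0.
\label{mass}
\end{equation}

Consider a component $\bM\propto\er^{\sigma t+\ir\bka\cdot\bx}$, and let $q^2=\kappa^2+2\sigma/\gamma$. Suppose first that $\bM$ is perpendicular to $\bka$, as are all short wave terms of Eq.~(\ref{M}). The flow is then horizontal, the pressure vanishes, and
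\begin{equation}
\bu=4\bM\,\frac{\sinh q(z+d)}{q\cosh qd}.
\label{ut}
\end{equation}
Hence $\bU=G_t\bM$, with the transverse mobility
\begin{equation}
G_t(\sigma,\kappa)=\frac{8}{4-q^2}\left[\frac{2\tanh qd}{q}-1+\frac{\er^{-2d}}{\cosh qd}\right].
\label{Gt}
\end{equation}
The singularity at $q=2$ is removable.

If instead $\bM$ is parallel to $\bka$ and $\kappa d\ll1$, we may set $q^2=2\sigma/\gamma$. The pressure gradient adds $-\ir\bka(1-\Gamma)h^m\sigma^{-1}(1-\cosh qz/\cosh qd)$ to Eq.~(\ref{ut}). Elimination of $h^m$ with Eq.~(\ref{mass}) gives $\bU=G_l\bM$, with the longitudinal mobility
\begin{equation}
G_l=G_t-\frac{1+4q^{-2}(1-{\rm sech}\,qd)}{d-q^{-1}\tanh qd+\sigma^2/[(1-\Gamma)\kappa^2]}
\int_{-d}^02\er^{2z}\Big(1-\frac{\cosh qz}{\cosh qd}\Big)dz.
\label{Gl}
\end{equation}
Both mobilities are real, continuous and bounded for $\sigma\geq0$. For $\sigma\to0$ and $0<\kappa d\ll1$ we find, up to exponentially small terms,
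\begin{equation}
G_t=4d-2,\qquad G_l=d-2+\frac{3}{4d^3}.
\label{G0}
\end{equation}
The long wave mobilities are thus large compared with $T$ and $S$, whereas those of the short wave flow are of order one.

\section{Secondary instabilities at finite supercriticality}
\label{sec:finite}

Take any standing pattern, choose one family $j$, place the $x$ axis along $\bk_j$, and write $N=N_j$. We multiply $b_{\pm j}$ by $1+\beta_\pm$ and consider modulations of wave vector $\bka$ for which
\begin{equation}
K=v\kappa_x,\qquad\Omega=v\kappa_y^2/2
\end{equation}
are both of order $\gamma$. The sidebands of any other family are detuned by $v\bka\cdot\bk_l\sim\gamma^{1/2}\gg\gamma$ and are not excited. Since $\bka$ is almost perpendicular to $\bk_j$, the long wave flow responds with $G=G_t(\sigma,0)$. The short wave components of $\bM$ are $\bs_{jl}b_j\bar b_l(\beta_+-\bar\beta_-)$ and their conjugates. After the forcing is eliminated by means of the steady state equation, Eq.~(\ref{amp}) becomes
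\begin{align}
\partial_t\beta_\pm={}&-(\gamma+\ir\Delta)(\beta_\pm-\bar\beta_\mp)\mp v\partial_x\beta_\pm+\tfrac{\ir}{2}v\partial_y^2\beta_\pm\nonumber\\
&-\ir N\,{\rm Re}(T\beta_\pm+S\beta_\mp)\mp\ir NG\,{\rm Re}(\beta_+-\beta_-),\\
\Delta={}&\delta_j+\tfrac12(T+S)N+\sum_{l\neq\pm j}\big[T_{jl}+|\bs_{jl}|^2G_t(\sigma,|\bk_j-\bk_l|)\big]|b_l|^2,
\end{align}
with $\sigma$ standing for $\partial_t$. The other families enter only through $\Delta$.

Now set $\beta_\pm=a\pm p+\ir(\varphi\pm\theta)$ with real $a,p,\varphi,\theta$. For modes proportional to $\er^{\sigma t+\ir\bka\cdot\bx}$,
\begin{gather}
\sigma\binom{a}{\ir\theta}={\sf Q}\binom{\varphi}{-\ir p},\qquad
(\sigma+2\gamma)\binom{\varphi}{-\ir p}=-{\sf P}\binom{a}{\ir\theta},\\
{\sf P}=\begin{pmatrix}\Omega+\alpha&K\\K&\Omega\end{pmatrix},\qquad
{\sf Q}=\begin{pmatrix}\Omega+2\Delta&K\\K&\Omega+\zeta\end{pmatrix},
\end{gather}
where $\alpha=(T+S)N$ and $\zeta(\sigma)=2\Delta+(T-S+2G)N$. The dispersion relation is
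\begin{equation}
{\cal D}(\sigma)\equiv\det[\sigma(\sigma+2\gamma)+{\sf Q}(\sigma){\sf P}]=0.
\label{disp}
\end{equation}
For stripes it also governs longitudinal perturbations, with $\Omega=0$ and $G=G_l$.

We begin with transverse perturbations, $K=0$, for which Eq.~(\ref{disp}) factors into
\begin{equation}
\sigma(\sigma+2\gamma)+(\Omega+\alpha)(\Omega+2\Delta)=0,\qquad
\sigma(\sigma+2\gamma)+\Omega(\Omega+\zeta)=0.
\end{equation}
The first equation describes the TAM and does not involve the long wave flow, in agreement with Ref.~\cite{vrv}. The second describes the zig-zag mode, and gives $\sigma\simeq-\Omega\zeta(0)/2\gamma$ as $\Omega\to0$. The mean flow contributes $(8d-4)N$ to $\zeta(0)$. It therefore stabilizes this mode at leading order, whereas the model was reported to show no effect.

For longitudinal perturbations of stripes, ${\cal D}(0)=K^2[K^2-2\Delta\zeta(0)]$. Since ${\cal D}\to+\infty$ as $\sigma\to+\infty$, there is a steady Eckhaus instability whenever $\Delta\zeta(0)>0$. Gravity waves, capillary waves and the model of Ref.~\cite{vrv} all have $\alpha<0$. Stability against uniform perturbations then requires $\Delta<0$, and the condition for instability is $\zeta(0)<0$. By Eq.~(\ref{G0}) $G_l>0$, so the mean flow reduces this region. With the single vertical mode of Ref.~\cite{vrv}, Eq.~(\ref{mass}) alone fixes the steady flow and gives $G_l=-\pi/2d$. That truncation cannot represent a forward current at the surface above a return current, which accounts for the opposite shift.

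We finally consider oblique perturbations. With $\Delta$ and $\zeta$ evaluated at $\sigma=0$,
\begin{equation}
{\cal D}(0)=[K^2-\Omega(\Omega+\alpha)]\,[K^2-(\Omega+2\Delta)(\Omega+\zeta)].
\end{equation}
The two quadratics in $\Omega$ can be identical only if $\zeta-2\Delta=\pm\alpha$, that is, if $4d-2$ equals $S$ or $-T$. By Eq.~(\ref{TS}) the first case never occurs, and the second requires $\Gamma-1/3=O(1/d)$, which is excluded. We can therefore choose $\Omega$ so that the quadratics are positive and unequal, and $K^2$ between them. Then ${\cal D}(0)<0$, and Eq.~(\ref{disp}) has a positive root. {\it Every standing pattern of Eq.~(\ref{amp}) is unstable.}

Without mean flow, instability in the absence of nonlinear damping is familiar from parametrically driven spin waves \cite{lvov} and from the model of Ref.~\cite{zhang95}. The mean flow changes its strength. As $\Omega\to\infty$ at fixed $w=\Omega-K$, Eq.~(\ref{disp}) tends to $\sigma(\sigma+2\gamma)+(w+\alpha/2)(w+\Delta+\zeta/2)=0$. Minimizing the last product over $w$ gives
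\begin{equation}
\sigma(\sigma+2\gamma)=\big[\Delta+\tfrac12(G_t-S)N\big]^2 .
\end{equation}
If $\Delta=O(N)$ and $\gamma/d^2\ll N\ll\gamma$, then $G_t\simeq4/q=(8\gamma/\sigma)^{1/2}$ dominates the right hand side, and
\begin{equation}
\sigma\simeq N=H^2/4 .
\label{rate}
\end{equation}
This rate is independent of viscosity, surface tension and the symmetry of the pattern. Without mean flow it would be only $O(N^2/\gamma)$.

\section{Secondary instabilities near onset}
\label{sec:onset}

Stable patterns can exist only where nonlinear damping, which is absent from Eq.~(\ref{amp}), competes with the instability just found. This happens for
\begin{equation}
\mu\sim N\sim\gamma^2/d^2,\qquad L_j\sim\gamma^2/d,\qquad\sigma\sim\gamma\mu .
\label{scal}
\end{equation}
In this section we work to leading order in $\gamma$ and $1/d$, with $\gamma^{-1/4}\ll d\ll\gamma^{-1/2}$. We call a pattern stable if no perturbation grows at the order $\gamma\mu$ retained.

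\subsection{Standing wave equations}

For $j>0$ let $b_j=2^{-1/2}\er^{-\ir\pi/4}(X_j+\ir Y_j)$ and $b_{-j}=2^{-1/2}\er^{-\ir\pi/4}(\bar X_j+\ir\bar Y_j)$. The linear terms and the long wave flow in Eq.~(\ref{amp}) give
\begin{equation}
(\partial_t+\ir\bk_j\cdot\bU)X_j=\gamma\mu X_j+L_jY_j,\qquad
(\partial_t+\ir\bk_j\cdot\bU)Y_j=-(f+\gamma)Y_j-L_jX_j .
\end{equation}
Under the scaling (\ref{scal}), $Y_j=-L_jX_j/2\gamma$, and so $|b_j|^2-|b_{-j}|^2={\rm Im}(\bar X_jL_jX_j)/\gamma$. The conservative cubic terms and the short wave flow add frequencies of order $N$ to $L_j$, which is of order $Nd$. They are corrections of relative order $1/d$. Because $|\sigma|\ll\gamma/d^2$, the mean flow is quasisteady. Phase modes have $\sigma=O(\kappa^2/\gamma)$, so the term $\sigma^2$ in Eq.~(\ref{Gl}) is of relative order $d^{-3}$. Thus $G_t=4d$ and $G_l=d$.

It remains to add the cubic terms of order $\gamma$. They contain no derivatives at this order, and hence equal those computed for unmodulated waves in Ref.~\cite{chen99}. We obtain
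\begin{gather}
\partial_tX_j=\gamma\mu X_j-\frac{L_j^2X_j}{2\gamma}-\sum_{l=1}^ng_{jl}|X_l|^2X_j-\ir(\bk_j\cdot\bU)X_j,\label{nws}\\
\bU=4d\Big(1-\frac34\,\frac{\bnabla\bnabla}{\nabla^2}\Big)\cdot\bM,\qquad
\bM=\frac1\gamma\sum_{l=1}^n\bk_l\,{\rm Im}(\bar X_lL_lX_l).\label{nwsU}
\end{gather}
Here $g_{jj}=g_0$, and $g_{jl}=g(\vartheta_j-\vartheta_l)$ for $j\neq l$, where $\vartheta_j$ is the direction of $\bk_j$. These are the coefficients of Ref.~\cite{chen99} in our normalization. We use three of their properties: $g_0>0$, $g(\vartheta)\to2g_0$ as $\vartheta\to0$, and $g_0,g=O(\gamma)$ away from triad resonance. The finite depth could affect $g$ at small angles, where the second harmonic reaches the bottom. It does so with a velocity $O(N\vartheta\,\er^{-\vartheta d})$, and its Stokes layer adds at most $O(\gamma^{1/2}/d^2)$ to $g$. The assumption $d\gg\gamma^{-1/4}$ makes this negligible.

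A regular pattern has $\vartheta_j=\pi j/n$, $\delta_j=\delta$ and $|X_j|^2=N$, with
\begin{equation}
\gamma\mu=\delta^2/2\gamma+\bar gN,\qquad \bar g=\sum_lg_{jl}.
\label{base}
\end{equation}
We define
\begin{equation}
{\sf R}_{jl}=\frac{g_{jl}}{g_0},\qquad
\chi=\frac1{g_0}\Big[\inf_\vartheta\sum_{l=1}^ng(\vartheta-\vartheta_l)-\bar g\Big].
\end{equation}
The limit $\vartheta\to\vartheta_j$ shows that $\chi\leq1$. We assume that $\sf R$ is positive definite and $\chi>0$, which says that the pattern is stable at onset in the theory without modulations. The detuning and the strength of the mean flow are measured by
\begin{equation}
\eta=\frac{\delta}{\sqrt{\gamma g_0N}},\qquad m=4d\sqrt{\frac{N}{\gamma g_0}}.
\label{etam}
\end{equation}

We multiply $X_j$ by $1+a_j+\ir\theta_j$, take modes $\er^{\sigma t+\ir\bka\cdot\bx}$, and write $\psi_j=\ir\theta_j$ and $\lambda=\sigma/2g_0N$. With $\varrho=2\sqrt{\gamma g_0N}$, let $K$ and $\Omega$ now be the diagonal matrices with entries $K_j=v\bka\cdot\bk_j/\varrho$ and $\Omega_j=v(\bka\cdot\bk_j^\perp)^2/2\varrho$. Linearization of Eqs.~(\ref{nws}) and (\ref{nwsU}) gives
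\begin{align}
\lambda a&=-[K^2+\Omega(\Omega+\eta)+{\sf R}]\,a-(2\Omega+\eta)K\psi,\label{la}\\
\lambda\psi&=-(2\Omega+\eta)Ka-[K^2+\Omega(\Omega+\eta)]\,\psi-m{\sf W}(Ka+\Omega\psi),\label{lp}
\end{align}
where ${\sf W}_{jl}=\bk_j\cdot\bk_l-\frac34c_jc_l$ and $c_j=\bka\cdot\bk_j/\kappa$.

A growing mode must contain a wave vector within $O(\varrho)$ of the critical circle. This vector either makes a finite angle with every $\pm\bk_j$, or is a sideband with $\kappa\ll1$. In the second case either $\kappa^2\gtrsim\varrho$ or $\kappa^2\ll\varrho$. We treat the three possibilities in turn.

\subsection{Waves at a finite angle}

A chord $\bk_j-\bk_l$ of the critical circle joins only $\bk_l$ to $\bk_j$ and $-\bk_j$ to $-\bk_l$. A standing wave in a new direction $\vartheta$ is therefore not scattered into other critical waves. It drives only a short wave flow, which is negligible, and its largest growth rate is $\sigma=\gamma\mu-N\sum_lg(\vartheta-\vartheta_l)$. By Eq.~(\ref{base}) the supremum of $\lambda$ is $\eta^2/4-\chi/2$. No such wave grows if and only if
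\begin{equation}
\eta^2\leq2\chi .
\label{CR}
\end{equation}
We assume this condition from now on, so that $\eta^2\leq2$.

\subsection{Modulations of a single family}

If $\kappa^2\gtrsim\varrho$, a sideband of family $j$ is near the critical circle only when $\bka$ is almost perpendicular to $\bk_j$. For the other families $|K_l|\to\infty$. By Eqs.~(\ref{la}) and (\ref{lp}), their contribution $K_la_l+\Omega_l\psi_l$ to the forcing is smaller than the flow that induces it by a factor $O[(1+\Omega_l)/K_l^2]=O(\varrho)$. We are left with a $2\times2$ problem in which ${\sf W}=1$. With $\xi=\eta+m$ and $y=K^2-\Omega^2$, its characteristic equation is $\lambda^2+\tau\lambda+F=0$, where
\begin{align}
\tau&=2K^2+(\Omega^2+\eta\Omega+1)+\Omega(\Omega+\xi),\\
F&=[y^2-(\eta+\xi)\Omega y+2\Omega^2]+(1-\eta\xi)y+\xi\Omega .\label{F}
\end{align}
We show that no mode grows, for any real $K$ and any $\Omega>0$, if and only if
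\begin{equation}
\xi\geq0,\qquad\eta\xi\leq1,\qquad\eta+\xi\leq2\sqrt2 .
\label{single}
\end{equation}

Each inequality is necessary for $F\geq0$. At $K=0$ we have $F=\Omega(\Omega+\xi)(\Omega^2+\eta\Omega+1)$, which requires the first. As $\Omega\to0$ we have $F\to K^2(K^2+1-\eta\xi)$, which requires the second. On the curve $y=(\eta+\xi)\Omega/2$ we have $F=[2-(\eta+\xi)^2/4]\Omega^2+O(\Omega)$ for large $\Omega$, which requires the third.

Conversely, assume Eq.~(\ref{single}). Then $\tau>0$ and $(\eta+\xi)^2\leq8$. If $y\geq0$, all three terms of Eq.~(\ref{F}) are nonnegative. If $y=-s$ with $0<s\leq\Omega^2$, we rearrange them as
\begin{equation}
F=(s^2+\eta\Omega s+\Omega^2)+(\Omega^2-s)+\xi\,[s(\Omega+\eta)+\Omega].
\end{equation}
The first two terms are nonnegative. The last bracket is linear in $s$ and positive at both $s=0$ and $s=\Omega^2$. Hence $F\geq0$ in all cases, as claimed.

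Equation~(\ref{nwsU}) assumes $\kappa d\ll1$. For $1/d\lesssim\kappa\ll1$, Eq.~(\ref{Gt}) shows that $m$ must be replaced by $m'=m\tanh(\kappa d)/\kappa d$. In this range $\Omega\gg1$, because $\varrho d^2\sim\gamma^2d\ll1$. The least stable eigenvalue is then $-F/4\Omega^2$, and its maximum over $y$ is
\begin{equation}
\lambda=\frac{(2\eta+m')^2}{16}-\frac12 .
\label{sa}
\end{equation}
This is convex in $m'$, and nonpositive at $m'=0$ and $m'=m$ by Eqs.~(\ref{CR}) and (\ref{single}). No further condition arises.

\subsection{Modulations of all families and the region of stability}

If $\kappa^2\ll\varrho$ we set $\Omega=0$ in Eqs.~(\ref{la}) and (\ref{lp}). At the critical wavenumber, $\eta=0$, the system is block triangular. Its eigenvalues are $-K_j^2$ and those of $-(K^2+{\sf R})$, and none is positive. Of the conditions (\ref{CR}) and (\ref{single}), only $m\leq2\sqrt2$ is then restrictive. Therefore {\it a regular pattern of any symmetry at the critical wavenumber is stable if and only if}
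\begin{equation}
N\leq N_*=\frac{\gamma g_0}{2d^2},\qquad\text{that is,}\qquad
\mu\leq\mu_*=\frac{g_0\bar g}{2d^2}.
\label{thr}
\end{equation}
At other wavenumbers, Eqs.~(\ref{CR}) and (\ref{single}) imply $m\leq2\sqrt2\,(1+\sqrt\chi)$. Together with Eq.~(\ref{base}), this shows that {\it every stable regular pattern satisfies}
\begin{equation}
N\leq(1+\sqrt\chi)^2N_*\leq4N_*,\qquad
\mu\leq(1+\sqrt\chi)^2\,\frac{g_0(\bar g+\chi g_0)}{2d^2}.
\label{bound}
\end{equation}

For stripes and squares we can treat every $\eta$. Let
\begin{equation}
E_t=\eta(\eta+m),\qquad E_l=\eta(\eta+m/4).
\end{equation}
For stripes the characteristic equation at $\Omega=0$ is
\begin{equation}
\lambda^2+(2K^2+1)\lambda+K^2\big[K^2+1-c_1^2E_l-(1-c_1^2)E_t\big]=0,
\end{equation}
and no mode grows if and only if $E_t\leq1$ and $E_l\leq1$. For squares the equation is quartic and depends on $r=g(\pi/2)/g_0$, where $|r|<1$. We prove in Appendix~\ref{app:squares} that, given $E_t\leq1$, no mode grows if and only if $E_t\leq1-r$, $E_l\leq1+r$ and $E_l\leq1-r^2$.

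Collecting the three classes of perturbations, {\it squares are stable if and only if}
\begin{equation}
\begin{aligned}
\eta+m&\geq0&&\text{(zig-zag)},\\
\eta^2&\leq2\chi&&\text{(crossing waves)},\\
2\eta+m&\leq2\sqrt2&&\text{(small angle)},\\
\eta(\eta+m)&\leq\min(1,\,1-r)&&\text{(skewed varicose, rectangular)},\\
\eta(\eta+m/4)&\leq\min(1+r,\,1-r^2)&\quad&\text{(Eckhaus)},
\end{aligned}
\label{balloon}
\end{equation}
{\it and stripes are stable if and only if the same conditions hold with $r=0$.} Equations~(\ref{base}) and (\ref{etam}) map this region to the plane of wavenumber and forcing. For $m=0$ we recover the classical conditions $\eta\geq0$ and $\eta^2\leq\min(2\chi,1-|r|)$ (see Ref.~\cite{hoyle93} for the long wave instabilities of squares).

At $\eta=-\sqrt{2\chi}$ and $m=2\sqrt2\,(1+\sqrt\chi)$ we have $E_t<0$ and $E_l=\chi-\sqrt\chi\leq0$, so that all five conditions hold. The bound (\ref{bound}) on $\mu$ is therefore attained by both stripes and squares. The last stable pattern has a wavenumber smaller than the critical one by $(\chi+\sqrt\chi)\gamma g_0/vd$.

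\section{Discussion}

The small angle instability has a simple mechanism. A weak standing wave that is slightly rotated and detuned oscillates with a temporal phase different from that of the pattern. Their interference produces a Stokes drift along the wave vector, whose sign alternates along the crests. The associated surface stress drives a shear flow with a speed proportional to the depth, and this flow scatters the pattern into the weak wave. The conservative cubic terms compete with nonlinear damping only when $N\sim\gamma g_0$. The mean flow does so at a value of $N$ smaller by a factor of order $d^2$.

The depth thus controls stability even when it is far too large to affect the waves themselves. Theories for unmodulated waves correctly select the symmetry at onset, but the selected pattern survives only up to $\mu=O(\gamma^2/d^2)$. We have not located the longitudinal oscillatory instability of Refs.~\cite{lapuerta02,vrv}, but it does not bound the stable region of stripes or squares in the limit considered. Each boundary in Eq.~(\ref{balloon}) is crossed by a real eigenvalue, and at finite $\mu$ a steady instability is always present.

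These results are asymptotic, and we have not compared them with experiments or simulations. For $n\geq3$ we have not found the whole stable region away from the critical wavenumber, and phase modes that are neutral in Eq.~(\ref{nws}) may grow or decay at higher order. Surface contamination is not included. Finally, above the threshold (\ref{thr}) the unstable wave vectors occupy an arc of the critical circle of length $O(1/d)$ and width $O(\gamma^2/d)$, which the modes of a small container can miss. In a large container, the prediction most open to test is that the critical steepness $H_*=\sqrt{2\gamma g_0}/d$ falls with depth while the primary threshold stays unchanged.

\appendix
\section{Coupling coefficients}
\label{app:coupling}

Let $\bV$, $P$ and $h$ be the oscillatory velocity, Bernoulli pressure and deflection, and $\bnabla_3$ the three dimensional gradient. To first order in a horizontal mean flow,
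\begin{equation}
\partial_t\bV+\bnabla_3P=\bV\times(\bnabla_3\times\bu),\qquad\bnabla_3\cdot\bV=0,
\end{equation}
and at $z=0$
\begin{equation}
\partial_th-V_z=-\bnabla\cdot(h\bu),\qquad P-(1-\Gamma-\Gamma\nabla^2)h=\bu\cdot\bV .
\end{equation}
The free waves are $h_j=\er^{\ir(\bk_j\cdot\bx-t)}$, $P_j=\er^zh_j$ and $\bV_j=(\bk_j,-\ir)\er^zh_j$. If wave $j$ has amplitude $A_j$, the horizontal average of $\int\bV\cdot\bar\bV_j\,dz+h\bar h_j$ equals $2A_j$. Differentiation in time and integration by parts give
\begin{equation}
2\dot A_j=\Big\langle\int[\bV\times(\bnabla_3\times\bu)]\cdot\bar\bV_j\,dz
-\big[(\bu\cdot\bV)\bar V_{jz}+\bar h_j\bnabla\cdot(h\bu)\big]_{z=0}\Big\rangle .
\end{equation}
Insert $\bV=A_l\bV_l$, $h=A_lh_l$ and $\bu=\hat\bu(z)\er^{\ir\bka\cdot\bx}$, where $\bka=\bk_j-\bk_l$ and $\bka\cdot\hat\bu=0$. With $W=\hat\bu\cdot\bk_j=\hat\bu\cdot\bk_l$, the integral is $\ir A_l\int\er^{2z}(\kappa^2W+2W')\,dz$, and each surface term contributes $-\ir A_lW(0)$. Hence
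\begin{equation}
\dot A_j=-\ir A_l\Big(1-\frac{\kappa^2}{4}\Big)\int2\er^{2z}W\,dz=-\ir\,\bs_{jl}\cdot\bU_{jl}\,A_l ,
\end{equation}
which is the last term of Eq.~(\ref{amp}). For $j=l$ it is the classical Doppler shift \cite{stewart74}, and for $\Gamma=0$ it agrees with Ref.~\cite{gallet26}.

The stress condition of Refs.~\cite{nicolas03,vrv} states, at leading order, that $\partial_z\bu$ at $z=0$ is the time average of $2[(\bnabla h\cdot\bnabla)\bnabla\Phi+(\nabla^2\Phi)\bnabla h]$. Here $\Phi=-\ir\er^z\sum_jA_jh_j+{\rm c.c.}$ is the velocity potential. The coefficient of $A_j\bar A_l\er^{\ir(\bk_j-\bk_l)\cdot\bx}$ in that average is $2(1+\bk_j\cdot\bk_l)(\bk_j+\bk_l)$. Since $b_j=\sqrt2A_j$, Eq.~(\ref{stress}) follows. The long wave part of the mean flux $h\bnabla\Phi$ is $\sum_j\bk_j|b_j|^2$, as used in Eq.~(\ref{mass}).

\section{Long wave modulations of squares}
\label{app:squares}

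At $\Omega=0$, elimination of $\psi$ from Eqs.~(\ref{la}) and (\ref{lp}) gives the characteristic polynomial
\begin{gather}
\det(\lambda^2+\lambda{\sf D}+{\sf C})=\lambda^4+p_1\lambda^3+p_2\lambda^2+p_3\lambda+p_4,\\
{\sf D}=2K^2+{\sf R},\qquad{\sf C}=K^4+K^2{\sf R}-\eta K(\eta+m{\sf W})K .
\end{gather}
Let $x=(K_1^2+K_2^2)/2>0$, $\tilde x=(K_1^2-K_2^2)/2$, $\Pi=x^2-\tilde x^2$, $r_\pm=1\pm r$ and $D_\pm=2x+r_\pm$. In the basis $(1,\pm1)/\sqrt2$,
\begin{gather}
{\sf D}=\begin{pmatrix}D_+&2\tilde x\\2\tilde x&D_-\end{pmatrix},\qquad
{\sf C}=\begin{pmatrix}C_+&\tilde x(D_--E_l)\\\tilde x(D_+-E_l)&C_-\end{pmatrix},\\
C_+=x^2+\tilde x^2+(r_+-E_l)x,\qquad
C_-=x^2+\tilde x^2+(r_--E_l)x-(E_t-E_l)\Pi/x .
\end{gather}
Thus $p_1=4x+2$ and $p_2={\rm tr}\,{\sf C}+\det{\sf D}$. With $B=2x+1-E_l$,
\begin{align}
p_3={}&D_-C_++D_+C_--4\tilde x^2B\label{p3a}\\
={}&4\tilde x^2+2\Pi(2x+3-E_l-E_t)+\frac{2\tilde x^2}{x}(1-r^2-E_l)\nonumber\\
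&+\frac{\Pi}{x}\big[r_+(r_--E_t)+r_-(r_+-E_l)\big],\label{p3}\\
p_4={}&\Pi\big[\Pi+(r_+-E_l)(r_--E_t)\nonumber\\
&+K_1^2(1-c_1^2E_t-c_2^2E_l)+K_2^2(1-c_2^2E_t-c_1^2E_l)\big].\label{p4}
\end{align}

We first show necessity. If $\tilde x=0$ both matrices are diagonal, with $C_+=x(x+r_+-E_l)$ and $C_-=x(x+r_--E_t)$. There is a positive root at small $x$ unless $E_l\leq r_+$ and $E_t\leq r_-$. If $\Pi=0$, then $p_4=0$ and $p_3=2x(2x+1-r^2-E_l)$. There is a positive root at small $x$ unless $E_l\leq1-r^2$.

Now assume these three conditions and $E_t\leq1$. It suffices to take $\Pi>0$, since the roots depend continuously on $K$. Equations~(\ref{p3}) and (\ref{p4}) give $p_3>4\tilde x^2$ and $p_4>0$. By the Routh-Hurwitz criterion, all roots have negative real parts if in addition $p_1p_2p_3>p_3^2+p_1^2p_4$. With $\nu=p_3/p_1$, this inequality reads
\begin{equation}
\det({\sf C}-\nu)<\nu\det{\sf D}.
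\label{RH}
\end{equation}
Equation~(\ref{p3a}) gives $D_-(C_+-\nu)+D_+(C_--\nu)=4\tilde x^2B$. The product of two real numbers is at most a quarter of the square of their sum, so $(C_+-\nu)(C_--\nu)\leq4\tilde x^4B^2/D_+D_-$. The product of the off diagonal entries of $\sf C$ is $\tilde x^2(B^2-r^2)$. Therefore
\begin{equation}
\det({\sf C}-\nu)\leq\tilde x^2\Big[r^2-\frac{B^2\det{\sf D}}{D_+D_-}\Big].
\end{equation}
Since $\nu>2\tilde x^2/(1+2x)$ and $\det{\sf D}>0$, Eq.~(\ref{RH}) holds provided that
\begin{equation}
\Big[\frac{2}{1+2x}+\frac{B^2}{D_+D_-}\Big]\det{\sf D}\geq r^2 .
\label{last}
\end{equation}
Put $e=1-r^2$, so that $0<e\leq1$. Then $\det{\sf D}=e+4x+4\Pi\geq e+4x$, $D_+D_-\leq(1+2x)(e+4x)$, and $B\geq1+2x-e\geq0$. The left hand side of Eq.~(\ref{last}) is thus at least
\begin{equation}
\frac{2(e+4x)+(1+2x-e)^2}{1+2x}=\frac{(1+2x)^2+e^2+4x(2-e)}{1+2x}>1>r^2,
\end{equation}
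which completes the proof.

\end{document}
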